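\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tam}{\operatorname{Tam}}
\newcommand{\Dyck}{\operatorname{Dyck}}
\newcommand{\Camb}{\operatorname{Camb}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
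\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\title{The rational Tamari lattices and the positive Cambrian lattices are fractionally Calabi-Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the rational Tamari lattices and the positive Cambrian lattices of all finite types, in particular the posets of tilting modules of Dynkin quivers, are fractionally Calabi-Yau of the dimensions predicted by Chapoton. Each result contains Rognerud's theorem on the Tamari lattices. For the first, we show that the derived category of the cross-Tamari lattice of a moon polyomino depends only on its row lengths. In particular the Tamari and Dyck lattices are derived equivalent. For the second, we describe the Serre functor as a Fourier-Sato transform.
\end{abstract}

\section{Introduction}

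The \emph{Tamari lattice} $\Tam_n$ belongs to two larger families. As an order on lattice paths, it is the case $(a,b)=(n,n+1)$ of the \emph{rational Tamari lattices} $\Tam_{a,b}$, where $a$ and $b$ are coprime. The case $(n,mn+1)$ gives the $m$-Tamari lattices. As an order on tilting modules, it is the case of type $A_n$ of the \emph{positive Cambrian lattices} $\Camb^+(W,c)$, where $c$ is a Coxeter element of a finite Coxeter group $W$.

A finite poset is \emph{fractionally Calabi-Yau} of dimension $(d,\ell)$ if the Serre functor $\Se$ of the bounded derived category of its incidence algebra satisfies $\Se^\ell\cong[d]$. Rognerud \cite{rognerud} proved that $\Tam_n$ has this property with dimension $\big(n(n-1),2n+2\big)$, as conjectured by Chapoton \cite{chapoton_tamari}.

Chapoton later placed this in a general picture \cite{chapoton_posets}. Objects counted by a product $\prod_i (D-d_i)/d_i$ should carry a partial order whose derived category comes from a quasi-homogeneous singularity, and so has dimension $\big(\sum_i(D-2d_i),D\big)$. For the posets that he lists under the name \emph{Catalan family}, this gives the following predictions. Here $\Dyck_{a,b}$ is the distributive lattice of rational Dyck paths.

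\begin{conjecture}[Chapoton]\label{conj}
Let $a,b$ be coprime positive integers. Let $W$ be a finite irreducible Coxeter group of rank $n$ and Coxeter number $h$.
\begin{enumerate}
\item $\Tam_{a,b}$ and $\Dyck_{a,b}$ are derived equivalent.
\item They are fractionally Calabi-Yau of dimension $\big((a-1)(b-1),a+b+1\big)$.
\item The Cambrian lattices of $W$ are fractionally Calabi-Yau of dimension $(nh,2h+2)$.
\item The positive Cambrian lattices of $W$ are fractionally Calabi-Yau of dimension $\big(n(h-2),2h\big)$.
\end{enumerate}
\end{conjecture}

Part 3 was proved by Kleinau \cite{kleinau}. Part 2 is known for the \emph{Dyck} lattices. Indeed, Gottesman \cite{gottesman} treated the lattice of all paths in a rectangle, Xing \cite{xing} obtained the expected dimension for an algebra indexed by rational Dyck paths, and Pan \cite{pan} proved the conjecture of Chapoton, Ladkani and Rognerud \cite{clr} which relates the rectangle to $\Dyck_{a,b}$. Part 1 for the classical Tamari lattices goes back to \cite{chapoton_tamari}. A manuscript of Chapoton and Ladkani on this case and on the alt-Tamari lattices is announced in \cite{chapoton_posets}, but we know of no public version. Part 4 is known in type $A$ by \cite{rognerud,ladkani}.

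In this article we prove Parts 1, 2 and 4, over an arbitrary field. This completes the proof of Conjecture \ref{conj}.

Section \ref{representation} fixes the notation. In Section \ref{moon}, we consider the \emph{cross-Tamari lattice} $\Tam(D)$ of a moon polyomino $D$ (\cite{rubey,bell_ceballos}). These lattices include the $\nu$-Tamari lattices, the $\nu$-Dyck lattices and the alt $\nu$-Tamari lattices, for every lattice path $\nu$. Our first result goes well beyond Part 1.

\begin{theorem}\label{theoA}
If two moon polyominoes $D$ and $D'$ have the same multiset of row lengths, then $\Tam(D)$ and $\Tam(D')$ are derived equivalent.
\end{theorem}

The equivalence is a composite of Serre functors, each acting on only some of the coordinates of the lattice. An analogous invariance for rowmotion was proved for alt $\nu$-Tamari lattices, and conjectured for cross-Tamari lattices, in \cite{rowmotion}.

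Section \ref{dyck} gives a short proof of Pan's theorem. That result is not new. We include it to keep the article self-contained, and because the proof also yields the Coxeter polynomial. Together with Theorem \ref{theoA}, it leads to the following statement.

\begin{theorem}\label{theoB}
Let $a,b$ be coprime positive integers. The lattice $\Tam_{a,b}$, and more generally every cross-Tamari lattice with the same row lengths, is fractionally Calabi-Yau of dimension $\big((a-1)(b-1),a+b+1\big)$. If $a,b\geqslant3$, no smaller positive power of the Serre functor is a shift.
\end{theorem}

Section \ref{fourier} is independent of the previous two. There we regard representations of $\Camb^+(W,c)$ as sheaves on the cone spanned by the positive roots. The Serre functor becomes a Fourier-Sato transform, and it exchanges the simplicial cones spanned by dual bases of roots. In type $A$, such bases are related to the noncrossing trees used in \cite{chapoton_mould,rognerud}. The argument does not use the classification.

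\begin{theorem}\label{theoC}
Let $W$ be a finite irreducible Coxeter group of rank $n$ and Coxeter number $h$, and let $c$ be a Coxeter element. Then $\Camb^+(W,c)$ is fractionally Calabi-Yau of dimension $\big(n(h-2),2h\big)$. If $-1\in W$, it is also fractionally Calabi-Yau of dimension $\big(n(h-2)/2,h\big)$.
\end{theorem}

Theorems \ref{theoB} and \ref{theoC} are proved in Section \ref{main}. We do not prove the stronger expectation of \cite{chapoton_posets}, that these derived categories are Fukaya-Seidel categories of singularities.

\section{Representations of finite posets}\label{representation}

Let $\kk$ be a field and $X$ a finite poset. A representation of $X$ is a covariant functor from $X$ to finite dimensional vector spaces, and $D^b(X)$ is the bounded derived category of representations. For a convex subset $C$, let $\kk_C$ be the representation equal to $\kk$ on $C$ and zero elsewhere, with identity maps inside $C$. The indecomposable projective, indecomposable injective and simple representations are
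\[P_x=\kk_{\{y\geqslant x\}},\qquad I_x=\kk_{\{y\leqslant x\}},\qquad S_x=\kk_{\{x\}}.\]
The Serre functor acts on a complex of projectives by replacing $P_x$ with $I_x$, and the inclusions $P_y\to P_x$ with the surjections $I_y\to I_x$. We write $\Hom^*(M,M')=\bigoplus_i\Hom(M,M'[i])$, and we denote by $\thick(\ldots)$ the thick subcategory generated by a family of objects.

The external product $\boxtimes:D^b(X)\times D^b(Y)\to D^b(X\times Y)$ is triangulated in each variable. It satisfies the K\"unneth formula for $\Hom^*$, and we have $P_x\boxtimes P_y=P_{(x,y)}$ and $\Se(M\boxtimes M')\cong\Se M\boxtimes\Se M'$.

\begin{definition}
A family $(E_z)_{z\in Z}$ of objects of $D^b(Y)$ \emph{realizes} the poset $Z$ if $\Hom(E_z,E_{z'}[i])=0$ for $i\neq0$, and if $E_z\mapsto P_z$ extends to a linear isomorphism between the full subcategories on these objects.
\end{definition}

In this case, tilting theory \cite{keller} gives a triangle equivalence $D^b(Z)\to\thick(E_z\,;\,z\in Z)$ sending $P_z$ to $E_z$. A subfamily realizes the induced subposet. The external products of two such families realize the product of the two posets. Both $(P_z)$ and $(I_z)$ realize $Z$ and generate $D^b(Z)$.

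\begin{proposition}\label{criterion}
Let $X$ be a finite poset with a least or a greatest element. Assume that $\Se^\ell M\cong M[d]$ for every indecomposable projective $M$, or for every simple $M$. Then $X$ is fractionally Calabi-Yau of dimension $(d,\ell)$.
\end{proposition}
\begin{proof}
The first case is \cite[Theorem 1.2]{rognerud}. In the second case, the equivalence $F=\Se^\ell[-d]$ fixes the simples, so $\Hom(FP_x,S_y[i])\cong\Hom(P_x,S_y[i])$ for all $y$ and $i$. Hence the minimal complex of projectives representing $FP_x$ is $P_x$, and the first case applies.
\end{proof}

\section{Moon polyominoes and derived equivalences}\label{moon}

\subsection{Cross-Tamari lattices}

A \emph{moon polyomino} is a finite nonempty set $D\subset\mathbb Z^2$ whose rows and columns are intervals, and whose rows, seen as subsets of $\mathbb Z$, are totally ordered by inclusion. Its columns are then totally ordered by inclusion as well.

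Two points of $D$ are \emph{incompatible} if one is strictly north-east of the other and the rectangle that they span is contained in $D$. A \emph{maximal filling} is a maximal set of pairwise compatible points. If two maximal fillings satisfy $F\setminus\{x\}=F'\setminus\{x'\}$ with $x\neq x'$, then $x$ and $x'$ are incompatible. We call $F\to F'$ a \emph{rotation} if $x'$ is north-east of $x$. The poset $\Tam(D)$ is the set of maximal fillings, with the order generated by the rotations (\cite{rubey,bell_ceballos}).

The reflection $(x,y)\mapsto(y,x)$ does not change this poset, and a half-turn replaces it by its opposite.

We need coordinates on $\Tam(D)$, in the spirit of the bracket vectors of \cite{cps}. Since the columns are intervals, the top row or the bottom row is a shortest one. By induction, we can number the rows as
\[J_1\subseteq J_2\subseteq\cdots\subseteq J_{m+1},\qquad J_i=[l_i,u_i],\]
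so that each row $i\leqslant m$ is either below all the later rows or above all of them. We call $i$ \emph{low} in the first case and \emph{high} in the second. For $e\in J_i$, let
\[B_i(e)=(e,u_i]\ \text{ if $i$ is low},\qquad B_i(e)=[l_i,e)\ \text{ if $i$ is high}.\]
For $i<j$, the point $e$ of row $i$ is incompatible with the point $e'$ of row $j$ if and only if $e'\in B_i(e)$. Let
\[\cV(D)=\{p\in J_1\times\cdots\times J_m\ ;\ p_j\notin B_i(p_i)\text{ for all }i<j\},\]
ordered componentwise.

\begin{proposition}\label{coordinates}
The posets $\Tam(D)$ and $\cV(D)$ are isomorphic.
\end{proposition}
\begin{proof}
\emph{The bijection.} For $p\in\cV(D)$, let $A_j(p)=J_j\setminus\bigcup_{i<j}B_i(p_i)$. Let $F(p)$ be the subset of $D$ with rows
\[F_i(p)=A_i(p)\cap\big(\{p_i\}\cup B_i(p_i)\big)\quad(i\leqslant m),\qquad F_{m+1}(p)=A_{m+1}(p).\]
Its points are pairwise compatible. Summing the equalities $|A_{i+1}|=|A_i|-|F_i|+1+|J_{i+1}|-|J_i|$ shows that it has $|J_{m+1}|+m$ points.

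Let $F$ be a maximal filling whose first $i-1$ rows have this form. The points of row $i$ compatible with these rows are those of $A_i$, which is nonempty. Suppose that $i$ is low. The largest element of $A_i$ is compatible with all of $F$, so row $i$ of $F$ is nonempty. If $p_i$ is its least element, every larger element of $A_i$ is compatible with $F$. So row $i$ has the required form. The high case is symmetric, and the last row must be $A_{m+1}$. Hence every maximal filling is some $F(p)$. As all the $F(p)$ have the same size, they are all maximal.

We will use the following consequence of the definition. A column $e\in A_j(p)$ occurs in the rows $j,\ldots,m+1$ of $F(p)$ once for each $t\geqslant j$ with $p_t=e$, and exactly once more.

\emph{Rotations.} Call $p\to p'$ a \emph{step} if $p,p'\in\cV(D)$ differ only in one coordinate $i$, and $p'_i$ is the successor of $p_i$ in $A_i(p)$. If $i$ is low, the filling loses the point $p_i$ of row $i$ and gains one point in column $p'_i$ and in a later row. If $i$ is high, it gains the point $p'_i$ of row $i$ and loses one point in column $p_i$ and in a later row. In both cases $F(p)\to F(p')$ is a rotation.

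Conversely, suppose that $F(p)$ and $F(p')$ differ by the exchange of one point. Let $i$ be the first index with $p_i\neq p'_i$. Exchanging the names if necessary, we have $F_i(p)=F_i(p')\sqcup\{p_i\}$. So $p_i$ and $p_i'$ are neighbours in $A_i(p)$, and $A_{i+1}(p')=A_{i+1}(p)\sqcup\{p'_i\}$. The column $p'_i$ occurs in the later rows of $F(p')$ and not in those of $F(p)$. Thus it occurs exactly once, and this is the only difference between the later rows. It follows that $p'_j\neq p'_i$ for $j>i$, and then that $p'_j=p_j$. So the rotations are exactly the steps.

\emph{The order.} Let $p<p'$ and $\Delta=\{i\,;\,p_i<p'_i\}$. It remains to find a step $p\to p''$ with $p''\leqslant p'$. Let $i$ be the first low element of $\Delta$ if there is one, and the last element of $\Delta$ otherwise. For $t<i$ we have $B_t(p_t)\subseteq B_t(p'_t)$, so $p'_i\in A_i(p)$. Hence $p_i$ has a successor $e\leqslant p'_i$ in $A_i(p)$. Let $p''$ be obtained from $p$ by replacing $p_i$ with $e$. If $i$ is low, then $B_i(e)\subseteq B_i(p_i)$. If $i$ is high, the later coordinates are those of $p'$, and they avoid $B_i(p'_i)\supseteq B_i(e)$. In both cases $p''\in\cV(D)$.
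\end{proof}

\begin{example}\label{paths}
Let $\nu$ be a north-east lattice path starting at the origin, whose north steps have abscissae $\lambda_1\leqslant\cdots\leqslant\lambda_m$. Let $D$ be the set of lattice points weakly above $\nu$ in the rectangle spanned by $\nu$. All the rows are low, they are aligned on the left, and $|J_i|=\lambda_i+1$ for $i\leqslant m$. By \cite{cps}, $\Tam(D)$ is the $\nu$-Tamari lattice. The other horizontal placements of the same rows give the alt $\nu$-Tamari lattices \cite{alt}.

If the rows are aligned on the right, at abscissa $u$, then $x_i=u-p_i$ identifies $\cV(D)$ with the opposite of
\[\{0\leqslant x_1\leqslant\cdots\leqslant x_m\ ;\ x_i\leqslant\lambda_i\}.\]
This is the $\nu$-Dyck lattice of paths weakly above $\nu$. For $m=a$ and $\lambda_i=\lfloor(i-1)b/a\rfloor$, the two alignments give $\Tam_{a,b}$ and $\Dyck_{a,b}$.
\end{example}

\subsection{Sliding the rows}

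Suppose that $u_k<u_{k+1}$ for some $k\leqslant m$. Let $D'$ be the moon polyomino obtained by moving the rows $1,\ldots,k$ one unit to the right.

Let $X$ be the poset of vectors $(p_1,\ldots,p_k)$ satisfying the conditions of $\cV(D)$ that involve only these coordinates. Define $Z$ in the same way for $(p_{k+1},\ldots,p_m)$. For $R\subset\mathbb Z$, let $Z_R$ be the set of elements of $Z$ with no coordinate in $R$. For $x\in X$, let
\[R(x)=\bigcup_{i\leqslant k}B_i(x_i)\subseteq[l_{k+1},u_{k+1}-1].\]
Then $\cV(D)$ and $\cV(D')$ are isomorphic to induced subposets of $X\times Z$:
\begin{equation}\label{two}
\cV(D)=\{(x,z)\,;\,z\in Z_{R(x)}\},\qquad \cV(D')\cong\{(x,z)\,;\,z\in Z_{R(x)+1}\}.
\end{equation}
The next lemma says that the Serre functor of $Z$ moves the forbidden values by one.

\begin{lemma}\label{slide}
Let $R\subseteq[l_{k+1},u_{k+1}-1]$. In $D^b(Z)$ we have
\[\thick(I_z\,;\,z\in Z_R)=\thick(P_z\,;\,z\in Z_{R+1}).\]
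\end{lemma}
\begin{proof}
Partition $\mathbb Z$ into blocks by joining $t$ to $t+1$ for each $t\in R$. Let $g(t)$ and $f(t)$ be the least and the greatest element of the block of $t$. The least elements of blocks are the integers outside $R+1$, and the greatest ones are the integers outside $R$.

Each $J_i$ with $i>k$ is a union of blocks. The condition $z_j\notin B_i(z_i)$ says that $z_j\notin J_i$ or $z_j\leqslant z_i$ when $i$ is low, and that $z_j\notin J_i$ or $z_j\geqslant z_i$ when $i$ is high. So it is preserved by $f$ and by $g$. Acting on coordinates, we obtain an order preserving map $g:Z\to Z_{R+1}$ and a bijection $f:Z_{R+1}\to Z_R$. For $y\in Z_{R+1}$ and $z\in Z$,
\[y\leqslant g(z)\iff y\leqslant z,\qquad\qquad g(z)\leqslant y\iff z\leqslant f(y).\]
Therefore the functor $g^*:D^b(Z_{R+1})\to D^b(Z)$ of composition with $g$ sends $P_y$ to $P_y$ and $I_y$ to $I_{f(y)}$. The projectives generate $D^b(Z_{R+1})$, and so do the injectives. Hence both sides of the equality are the thick subcategory generated by the image of $g^*$.
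\end{proof}

\begin{proof}[Proof of Theorem \ref{theoA}]
Keep the notation above. By \eqref{two}, the two families of objects of $D^b(X\times Z)$
\[(P_x\boxtimes I_z)_{x\in X,\ z\in Z_{R(x)}}\qquad\text{and}\qquad(P_x\boxtimes P_z)_{x\in X,\ z\in Z_{R(x)+1}}\]
realize $\cV(D)$ and $\cV(D')$ respectively. For each fixed $x$ they generate the same thick subcategory, by Lemma \ref{slide}. Hence $\cV(D)$ and $\cV(D')$ are derived equivalent, and so are $\Tam(D)$ and $\Tam(D')$.

By repeating this move, we can align all the rows on the right without changing the derived category. Using the reflection $(x,y)\mapsto(y,x)$, we can then align all the columns at the top. Up to translation, the resulting diagram depends only on the multiset of row lengths of $D$.
\end{proof}

Since a half-turn preserves the row lengths, $\Tam(D)$ is also derived equivalent to its opposite. So the choice of orientation is irrelevant in the following statement.

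\begin{corollary}\label{tamdyck}
For every lattice path $\nu$, the $\nu$-Tamari lattice, the $\nu$-Dyck lattice and all the alt $\nu$-Tamari lattices are derived equivalent.
\end{corollary}

\section{Rational Dyck lattices}\label{dyck}

In this section $a,b$ are coprime positive integers, $n=a+b$ and $N=n+1$. Let $G$ be the chain $[1,n]$. We encode a path from $(0,0)$ to $(b,a)$ by the positions of its north steps. The paths form the subposet $L=\{z_1<\cdots<z_a\}$ of $G^a$. The Dyck paths form the lower set
\begin{align*}
\Lambda&=\{z\in L\ ;\ z_i\leqslant i+\lfloor(i-1)b/a\rfloor\text{ for all }i\}\\
&=\{z\in L\ ;\ n\,|\{i\,;\,z_i\leqslant s\}|\geqslant as\text{ for }0\leqslant s\leqslant n\}.
\end{align*}
By coprimality, the last inequality is strict for $0<s<n$.

\begin{theorem}[Pan \cite{pan}]\label{product}
The posets $\Lambda\times G$ and $L$ are derived equivalent.
\end{theorem}

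The first step of our proof, Lemma \ref{strip}, is a version of equivalences from \cite{gottesman,pan}. The second step uses the Serre translates of the Dyck part, as do \cite{xing,pan}.

For $C\subseteq G^k$, let $\cS(C)=\thick(S_z\,;\,z\in C)\subseteq D^b(G^k)$. It consists of the complexes whose cohomology is supported on $C$.

\begin{lemma}\label{strip}
Let $1\leqslant m_1<\cdots<m_a\leqslant n$ and $C_k=\{z\in G^k\,;\,z_1<\cdots<z_k,\ z_i\leqslant m_i\}$. Then $D^b(C_k)$ is equivalent to $\cS(C_k)$.
\end{lemma}
\begin{proof}
Let $C_k(j)$ be the subset of $C_k$ where $z_k\leqslant j$, and let $C_0(j)=C_0$ be a point for all $j\geqslant 0$. We construct by induction an equivalence $F_k$ that sends $\thick(P_z\,;\,z\in C_k(j))$ onto $\cS(C_k(j))$ for every $j$.

We have $C_k=\{(z,t)\,;\,t\leqslant m_k,\ z\in C_{k-1}(t-1)\}$. The objects $Q_t=\kk_{[t,m_k]}$ of $D^b(G)$ realize the chain $[1,m_k]$. So the objects $F_{k-1}(P_z)\boxtimes Q_t$, for $(z,t)\in C_k$, realize $C_k$. Let $\cE_j$ be generated by those with $t\leqslant j$. By induction, it is also generated by the $S_z\boxtimes Q_t$ with $(z,t)\in C_k(j)$. Their composition factors show that $\cE_{m_k}=\cS(C_k)$. We obtain an equivalence $F:D^b(C_k)\to\cS(C_k)$, and we now work in the latter category.

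Let $\cK_j=\cS(C_k\setminus C_k(j))$. The K\"unneth formula gives
\[\Hom^*(\cE_j,\cK_j)=0=\Hom^*\big(\cK_j,\cS(C_k(j))\big),\]
and each of these two pairs generates $\cS(C_k)$. Thus $\cE_j={}^\perp\cK_j$ and $\cS(C_k(j))=\cK_j^\perp$. The Serre functor of $\cS(C_k)$ sends ${}^\perp\cK_j$ onto $\cK_j^\perp$, so we can take $F_k=\Se\circ F$.
\end{proof}

In particular $\cT=\cS(L)$ is equivalent to $D^b(L)$, and $\cD=\cS(\Lambda)$ is equivalent to $D^b(\Lambda)$. Until the end of this section, $\Se$ is the Serre functor of $\cT$, and $\cD_t=\Se^t\cD$.

Identify $[0,n]$ with $\mathbb Z/N$. For a subset $Y=\{y_0<\cdots<y_a\}$ of $[0,n]$, let
\[M_Y=\kk_{(y_0,y_1]}\boxtimes\cdots\boxtimes\kk_{(y_{a-1},y_a]}\in\cT.\]
For $z\in L$, let $z^+=\{0,z_1,\ldots,z_a\}$. The support of $M_{z^+}$ has greatest element $z$. So the $M_{z^+}$ with $z\in L$ generate $\cT$, and those with $z\in\Lambda$ generate $\cD$.

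\begin{lemma}\label{boxes}
For $E\in\cT$ and $z\in L$ we have $\Hom(E,M_{z^+})\cong H^0(E)(z)^*$, naturally in $E$. Moreover,
\[\Se M_Y\cong M_{Y+1}[a]\ \text{ if }n\notin Y,\qquad\Se M_Y\cong M_{Y+1}\ \text{ if }n\in Y.\]
\end{lemma}
\begin{proof}
The representation $\kk_{(p,q]}$ has the resolutions $I_q\to I_p$ and $P_{q+1}\to P_{p+1}$, where $I_0=P_{n+1}=0$. Taking external products gives an injective resolution of $M_{z^+}$ that starts with $I_z$. Its other terms are sums of $I_w$ where $w$ has two equal coordinates, so that $\Hom^*(E,I_w)=0$. This proves the first claim.

If $n\in Y$, the same argument with the projective resolution gives $\Hom(M_Y,E)\cong H^0(E)(z)$ for $z=(y_0+1,\ldots,y_{a-1}+1)$. Hence $\Se M_Y\cong M_{z^+}=M_{Y+1}$. If $n\notin Y$, the Serre functor of $D^b(G^a)$ sends $M_Y$ to $M_{Y+1}[a]$. This object lies in $\cT$, so it is also $\Se M_Y$.
\end{proof}

\begin{lemma}\label{window}
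We have $\Hom^*(\cD_s,\cD_t)=0$ unless $t-s\equiv0$ or $1$ modulo $N$. The subcategories $\cD_0,\ldots,\cD_{n-1}$ generate $\cT$.
\end{lemma}
\begin{proof}
By Lemma \ref{boxes}, $\cD_t$ is generated by the $M_{w^++t}$ with $w\in\Lambda$. For the first claim, it suffices to show that the support of $M_Y$ avoids $\Lambda$ when $Y=w^++t$ and $0<t<n$. Write $t=y_k$. The $a-k$ elements of $Y$ larger than $t$ come from the $w_i\leqslant n-t$. So $n(a-k)>a(n-t)$, that is, $nk<at$. A point $z$ of the support has exactly $k$ coordinates at most $t$. Hence $z\notin\Lambda$.

For the second claim, let $K=\{y_0<\cdots<y_{a+1}\}\subseteq[0,n]$. For $1\leqslant j\leqslant a+1$, let $B_j$ be the external product of the $\kk_{(y_{k-1},y_k]}$ with $k\neq j$, and let $B_0=B_{a+2}=0$. There are exact sequences
\[0\to B_j\to M_{K\setminus\{y_j\}}\to B_{j+1}\to0\qquad(0\leqslant j\leqslant a+1).\]
So each $M_{K\setminus\{y_j\}}$ lies in the thick subcategory generated by the others.

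Now let $Y$ be arbitrary, and set $H(s)=n\,|Y\cap[0,s)|-as$ for $0\leqslant s\leqslant N$. Then $H(0)=0$ and $H(N)=b$. Let $\mu$ be the minimum of $H$, first attained at $t$. We have $t\in Y$ and $H(t+1)=\mu+b$. We show that $M_Y\in\thick(\cD_0,\ldots,\cD_{n-1})$ by lexicographic induction on the pair $(\mu,\sum_{y\in Y}y)$.

Suppose that $H(s)\geqslant\mu+b$ for all $s>t$. This remains true if we extend $H$ by $H(s+N)=H(s)+b$, and it means that $Y-t=w^+$ with $w\in\Lambda$. So $M_Y\in\cD_t$. Moreover $t\neq n$, since otherwise $H(N)=\mu+b$ would force $\mu=0$ and $t=0$.

Otherwise, let $e>t$ be minimal with $H(e+1)<\mu+b$. Then $e\notin Y$ and $H(e)<\mu+n$. Replacing an element $y<e$ of $Y$ by $e$ lowers $H(e)$ by $n$, so it lowers the minimum. Replacing an element $y>e$ by $e$ does not lower $H$ anywhere and keeps $H(t)$, so it keeps the minimum and lowers the sum. We conclude with the previous paragraph, applied to $K=Y\cup\{e\}$.
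\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Let $\sigma$ be the Serre functor of $\cD$. For $X\in\cD$, Serre duality and Yoneda's lemma give a morphism $\sigma X\to\Se X$ that is bijective on $\Hom^*(\cD,-)$. Setting $X_t=\Se^t\sigma^{-t}X[-t]\in\cD_t$, we obtain morphisms $X_t\to X_{t+1}[1]$ that are bijective on $\Hom^*(\cD_t,-)$.

We construct objects $E_t\in\thick(\cD_0,\ldots,\cD_t)$ for $0\leqslant t<n$, with $E_{-1}=0$ and $E_0=X$, together with triangles
\[X_t\to E_t\to E_{t-1}\to X_t[1].\]
For $t\leqslant n-2$, Lemma \ref{window} gives $\Hom^*(E_{t-1},X_{t+1})=0$. So $X_t\to X_{t+1}[1]$ extends to $E_t$, and this defines $E_{t+1}$. Since $\Hom^*(\cD_t,E_{t-1})=0$, the morphism $E_t\to X_{t+1}[1]$ is bijective on $\Hom^*(\cD_t,-)$. By induction and Lemma \ref{window},
\begin{equation}\label{orth}
\Hom^*(\cD_s,E_t)=0\quad\text{for }0\leqslant s<t.
\end{equation}

Let $E'_t$ be obtained in the same way from $X'\in\cD$. By \eqref{orth}, $\Hom^*(E_s,E'_t)=0$ for $s<t$. Let $s\geqslant t$. For $1\leqslant j\leqslant t$, the space $\Hom^*(E_s,X'_j)$ is dual to $\Hom^*(\Se^{-1}X'_j,E_s)$, which vanishes by \eqref{orth}. We also have $\Hom^*(\cD_j,X')=0$ for $1\leqslant j<n$. So the morphisms $E'_t\to X'$ and $E_s\to X$ induce bijections
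\[\Hom^*(E_s,E'_t)\cong\Hom^*(E_s,X')\cong\Hom^*(X,X'),\]
which are compatible with composition.

Let $X$ run through a family that realizes $\Lambda$ and generates $\cD$. Then the corresponding objects $E_t$ realize $\Lambda\times[0,n-1]$. They generate every $\cD_t$ with $0\leqslant t<n$, hence $\cT$.
\end{proof}

\section{Serre functor on positive Cambrian lattices}\label{fourier}

\subsection{Sortable elements and cones}

Let $W$ be a finite Coxeter group with simple reflections $S=\{s_1,\ldots,s_n\}$, and let $c=s_1\cdots s_n$. Let $V$ be its reflection representation, with simple roots $\alpha_1,\ldots,\alpha_n$ and invariant scalar product normalized by $(\alpha_i,\alpha_i)=2$. We write $x_j$ for the coordinate of $x\in V$ on $\alpha_j$. For a root $\beta$, let $|\beta|$ be the positive root among $\pm\beta$. The \emph{Euler form} is the bilinear form with
\[\langle\alpha_i,\alpha_j\rangle=(\alpha_i,\alpha_j)\ \text{ if }i<j,\qquad\langle\alpha_i,\alpha_i\rangle=1,\qquad\langle\alpha_i,\alpha_j\rangle=0\ \text{ if }i>j.\]

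The weak order on $W$ is the inclusion order of the sets $\inv(u)=\{\beta>0\,;\,u^{-1}\beta<0\}$. The set $\inv(c)$ consists of the roots $\iota_j=s_1\cdots s_{j-1}\alpha_j$. The positive roots that $c$ makes negative are the $\rho_j=s_n\cdots s_{j+1}\alpha_j$. A direct computation gives $\langle x,\iota_j\rangle=x_j=\langle\rho_j,x\rangle$ and $c\rho_j=-\iota_j$. Hence
\begin{equation}\label{euler}
\langle y,cx\rangle=-\langle x,y\rangle\qquad\text{and}\qquad(x,y)=\langle x,(1-c)y\rangle.
\end{equation}
In particular $1-c$ is invertible, and $s=s_1$ transports the Euler form of $c$ to that of $scs$.

The \emph{sorting word} of $v\in W$ is the lexicographically first subword of $ccc\cdots$ that is a reduced word for $v$. The element $v$ is \emph{$c$-sortable} if the sets of letters taken from the successive copies of $c$ are weakly decreasing. A prefix of the sorting word of a sortable element is again the sorting word of a sortable element. The Cambrian lattice $\Camb(W,c)$ is the weak order on the $c$-sortable elements, and
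\[\Camb^+(W,c)=\{v\in\Camb(W,c)\,;\,v\geqslant c\}\]
consists of those whose sorting word uses every letter. If $(W,c)$ comes from a Dynkin quiver, this is the poset of tilting modules of the quiver \cite{ingalls_thomas}.

Let $v$ be $c$-sortable and $s=s_1$. If $v\not\geqslant s$, then $v$ is $sc$-sortable in the parabolic subgroup generated by $S\setminus\{s\}$, with the same sorting word. If $v\geqslant s$, then $sv$ is $scs$-sortable, and its sorting word is that of $v$ without the first letter. Reading and Speyer \cite{reading_speyer} define roots $C_c^r(v)$, for $r\in S$, by
\[C^r_c(v)=\begin{cases}\alpha_s&\text{if }v\not\geqslant s\text{ and }r=s,\\ C^r_{sc}(v)&\text{if }v\not\geqslant s\text{ and }r\neq s,\\ s\,C^r_{scs}(sv)&\text{if }v\geqslant s.\end{cases}\]
We use the following two results.

\begin{enumerate}
\item[(S1)] \cite{reading} Below each $u\in W$ there is a greatest sortable element $\pi_\downarrow(u)$. For each sortable $v$, there is $v^\uparrow\in W$ such that $\pi_\downarrow(u)\leqslant v$ if and only if $u\leqslant v^\uparrow$.
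\item[(S2)] \cite[Theorem 6.3]{reading_speyer} For $v$ sortable, $\pi_\downarrow(u)=v$ if and only if $u^{-1}C^r_c(v)$ is positive for every $r\in S$.
\end{enumerate}

Let $a_1\cdots a_k$ be the sorting word of $v$. If $a_j$ is the last occurrence of the letter $r$, let $\beta_r(v)=a_1\cdots a_{j-1}\alpha_r\in\inv(v)$. The next lemma is a form of the duality between cluster roots and the walls of Cambrian cones, familiar from the work of Reading and Speyer.

\begin{lemma}\label{duality}
If $r$ occurs in the sorting word of the sortable element $v$, then $\langle\beta_r(v),C_c^{r'}(v)\rangle=-\delta_{r,r'}$ for all $r'\in S$.
\end{lemma}
\begin{proof}
We use induction on the rank and on the length of $v$. Suppose that $v\not\geqslant s$. For $r'\neq s$ we apply the induction hypothesis. For $r'=s$, the pairing is the coordinate of $\beta_r(v)$ on $\alpha_s$, which is zero.

Suppose that $v\geqslant s$. If $r$ occurs in the sorting word of $sv$, then $\beta_r(v)=s\beta_r(sv)$ and we apply the induction hypothesis to $scs$. Otherwise $r=s$ and $\beta_s(v)=\alpha_s$. The pairing is then $-\langle\alpha_s,C^{r'}_{scs}(sv)\rangle$, computed with the form of $scs$. As $s$ is the last letter of $scs$, this is minus the coordinate of $C^{r'}_{scs}(sv)$ on $\alpha_s$. By the recursion, this root is $u\alpha_{r'}$ for a prefix $u$ of the sorting word of $sv$. Since $s$ does not occur in $u$, the coordinate is $\delta_{s,r'}$.
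\end{proof}

\begin{definition}
A basis $\beta=(\beta_i)$ of $V$ is \emph{admissible} if it consists of positive roots and if the basis $(\gamma_i)$ defined by $\langle\beta_i,\gamma_j\rangle=\delta_{i,j}$ consists of roots. In this case, let $\beta^*=(|\gamma_i|)$, let $m(\beta)$ be the number of negative $\gamma_i$, and let
\[C(\beta)=\Big\{\sum_i t_i\beta_i\ ;\ t_i>0\text{ if }\gamma_i>0,\ \ t_i\geqslant0\text{ if }\gamma_i<0\Big\}.\]
\end{definition}

For $v\in\Camb^+(W,c)$, the basis $\beta(v)=(\beta_r(v))_{r\in S}$ is admissible by Lemma \ref{duality}, with $\gamma_r=-C^r_c(v)$.

Let $d\in V$, and let $d'=d-\varepsilon\sum_j\rho_j$ for a small $\varepsilon>0$. The form $\langle d',-\rangle$ vanishes on no root. So there is a unique $u_d\in W$ such that, for every root $\gamma$, we have $u_d^{-1}\gamma<0$ if and only if $\langle d',\gamma\rangle>0$. It satisfies $\inv(u_d)=\{\beta>0\,;\,\langle d,\beta\rangle>0\}$. We set
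\[\pi(d)=\pi_\downarrow(u_d),\qquad U=\{d\in V\,;\,d_j>0\text{ for all }j\}.\]
For a cone $O$, let $O^\vee=\{e\in V\,;\,\langle d,e\rangle\geqslant0\text{ for all }d\in O\}$.

\begin{proposition}\label{cones}
We have $\pi^{-1}\big(\Camb^+(W,c)\big)=U$. Let $v\in\Camb^+(W,c)$.
\begin{enumerate}
\item $\pi^{-1}(v)=C(\beta(v))$.
\item $O_v=\{d\,;\,\pi(d)\geqslant v\}$ is a nonempty open convex cone.
\item $\{d\in U\,;\,\pi(d)\leqslant v\}=U\cap O_v^\vee$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (S2), $\pi(d)=v$ if and only if $\langle d',\gamma_r\rangle>0$ for all $r$. This means that $\langle d,\gamma_r\rangle>0$ when $\gamma_r$ is positive, and $\langle d,\gamma_r\rangle\geqslant0$ when it is negative. This is the first point.

We have $\pi(d)\geqslant v$ if and only if $u_d\geqslant v$. So $O_v$ is defined by the inequalities $\langle d,\beta\rangle>0$ for $\beta\in\inv(v)$. This gives the second point and the equality $O_c=U$. By Farkas' lemma, $O_v^\vee$ is the cone spanned by $\inv(v)$.

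If $d\in U$ and $\pi(d)=w\leqslant v$, then $d\in C(\beta(w))$, and this cone lies in the cone spanned by $\inv(v)$. Conversely, by (S1) the set $Z_v=\{d\in V\,;\,\pi(d)\leqslant v\}$ is defined by $\langle d,\beta\rangle\leqslant0$ for the positive roots $\beta\notin\inv(v^\uparrow)$. So it is a closed convex cone, and it suffices to show that it contains $\inv(v)$. Each root of $\inv(v)$ is $\beta_r(w)$, where $w$ is a prefix of the sorting word of $v$ and $r$ is its last letter. By (S2), the fibre $\pi^{-1}(w)\subseteq Z_v$ contains the nonempty open cone defined by $\langle d,C^{r'}_c(w)\rangle<0$ for all $r'$. By Lemma \ref{duality}, $\beta_r(w)$ is in the closure of this cone.
\end{proof}

\subsection{The Fourier-Sato transform}

Give $\Camb^+(W,c)$ the topology whose open sets are the upper sets. Its representations are then sheaves. By Proposition \ref{cones}, the map $\pi:U\to\Camb^+(W,c)$ is continuous and surjective, and the exact functor $\pi^{-1}$ satisfies
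\begin{equation}\label{pullback}
\pi^{-1}P_v=\kk_{O_v},\qquad\pi^{-1}I_v=\kk_{U\cap O_v^\vee},\qquad\pi^{-1}S_v=\kk_{C(\beta(v))}.
\end{equation}
Here $\kk_C$ is the constant sheaf on a locally closed set $C$, extended by zero.

Let $p_1,p_2$ be the two projections from $\{(d,e)\in U\times U\,;\,\langle d,e\rangle\geqslant0\}$ to $U$. For a bounded complex $\mathcal F$ of sheaves on $U$, let
\[\Psi(\mathcal F)=Rp_{2!}\,p_1^{-1}\mathcal F\,[n].\]
Its stalk at $e$ is $R\Gamma_c(\{d\in U\,;\,\langle d,e\rangle\geqslant0\},\mathcal F)[n]$. Up to the shift and a sign convention, $\Psi(\mathcal F)$ is the restriction to $U$ of the Fourier-Sato transform of the extension of $\mathcal F$ by zero (\cite[Section 3.7]{ks}). We fix an orientation of $V$.

\begin{proposition}\label{serre_fourier}
For every $M\in D^b(\Camb^+(W,c))$ we have $\pi^{-1}(\Se M)\cong\Psi(\pi^{-1}M)$.
\end{proposition}
\begin{proof}
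Let $O\subseteq U$ be a nonempty open convex cone and $e\in U$. If $e\in O^\vee$, the set $\{d\in O\,;\,\langle d,e\rangle\geqslant0\}$ is $O$, whose compactly supported cohomology is $\kk[-n]$. Otherwise it is empty or homeomorphic to a closed half-space, and this cohomology vanishes. So the natural morphism from the constant sheaf with stalk $H^n_c(O)=\kk$ to $\Psi(\kk_O)$ identifies $\Psi(\kk_O)$ with $\kk_{U\cap O^\vee}$. Inclusions of open convex cones induce the identity on $H^n_c=\kk$. Hence $\Psi$ sends them to the restriction morphisms.

Represent $M$ by a bounded complex of projectives. By \eqref{pullback}, $\Psi$ sends every term of $\pi^{-1}M$ to a sheaf in degree zero, so it can be computed termwise. The result is the inverse image of the complex in which $P_v$ is replaced by $I_v$ and the inclusions by the surjections. That complex is $\Se M$.
\end{proof}

\begin{proposition}\label{dual_cone}
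Let $\beta$ be an admissible basis.
\begin{enumerate}
\item $C(\beta)\subseteq U$.
\item $\beta^*$ is admissible, $\beta^{**}=(|c\beta_i|)$, and $m(\beta)+m(\beta^*)=|\{i\,;\,c\beta_i>0\}|$.
\item $\Psi(\kk_{C(\beta)})\cong\kk_{C(\beta^*)}[m(\beta)]$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\iota_j=\sum_i\langle\beta_i,\iota_j\rangle\gamma_i$, and the coefficient $\langle\beta_i,\iota_j\rangle=(\beta_i)_j$ is nonnegative. As $\iota_j$ is a positive root, there is an $i$ with $\gamma_i>0$ and $(\beta_i)_j>0$. So the $j$-th coordinate is positive on $C(\beta)$. This proves the first point.

Let $\epsilon_i$ be the sign of $\gamma_i$. By \eqref{euler}, the basis dual to $\beta^*=(\epsilon_i\gamma_i)$ consists of the roots $-\epsilon_ic\beta_i$. Let $\epsilon_i^*$ be their signs. If $c\beta_i>0$, then $\epsilon^*_i=-\epsilon_i$. If $c\beta_i<0$, then $\beta_i=\rho_j$ for some $j$, so $(\gamma_i)_j=\langle\beta_i,\gamma_i\rangle=1$ and $\epsilon_i=\epsilon_i^*=+1$. The second point follows.

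For the third, write $d=\sum t_i\beta_i$ and $e=\sum y_i\gamma_i$, so that $\langle d,e\rangle=\sum t_iy_i$. In these coordinates, $\kk_{C(\beta)}$ is an external product of constant sheaves on half-lines. With our sign convention, the Fourier-Sato transform on a line sends $\kk_{\{t>0\}}$ to $\kk_{\{y\geqslant0\}}[-1]$ and $\kk_{\{t\geqslant0\}}$ to $\kk_{\{y<0\}}$. It also commutes with external products (\cite[Lemma 3.7.10 and Proposition 3.7.15]{ks}). Hence $\Psi(\kk_{C(\beta)})\cong\kk_{C'\cap U}[m(\beta)]$, where
\[C'=\Big\{\sum_i y_i|\gamma_i|\ ;\ y_i\geqslant0\text{ if }\epsilon_i=+1,\ \ y_i>0\text{ if }\epsilon_i=-1\Big\}.\]
When $c\beta_i>0$, the cones $C'$ and $C(\beta^*)$ impose the same condition on $y_i$. When $\beta_i=\rho_j$, the first imposes $y_i\geqslant0$ and the second $y_i>0$. But then $y_i=\langle\rho_j,e\rangle=e_j$ is positive on $U$. So $C'\cap U=C(\beta^*)\cap U=C(\beta^*)$.
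\end{proof}

\section{The posets of the Catalan family are fractionally Calabi-Yau}\label{main}

\begin{proof}[Proof of Theorem \ref{theoC}]
We first count the sign changes of a root $\alpha$ along its orbit under $c$. Since $c^h=1$ and $1-c$ is invertible, $\sum_{k=0}^{h-1}c^k\alpha=0$. So there is at least one $k\in[0,h)$ with $c^k\alpha>0$ and $c^{k+1}\alpha<0$, that is, with $c^k\alpha\in\{\rho_1,\ldots,\rho_n\}$. There are $nh$ such pairs $(\alpha,k)$ in total, and there are $nh$ roots. So $k$ is unique, and the sequence $(c^k\alpha)_k$ changes sign exactly twice in a period.

Let $v\in\Camb^+(W,c)$ and $\beta=\beta(v)$. By \eqref{pullback} and Propositions \ref{serre_fourier} and \ref{dual_cone}, we have for all $k\geqslant0$
\[\pi^{-1}(\Se^{2k}S_v)\cong\kk_{C(\beta^{(k)})}[m_k],\qquad\beta^{(k)}=(|c^k\beta_i|)_i.\]
Here $m_k$ counts the pairs $(i,j)$ with $0\leqslant j<k$ such that $c^j\beta_i$ and $c^{j+1}\beta_i$ have the same sign. For $k=h$ we get $\beta^{(h)}=\beta$ and $m_h=n(h-2)$. Since $\pi$ is surjective and $C(\beta)=\pi^{-1}(v)$, the complex $\Se^{2h}S_v$ has the same cohomology as $S_v[n(h-2)]$. So these two objects are isomorphic, and Proposition \ref{criterion} applies.

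If $-1\in W$, it is classical that $h$ is even and $c^{h/2}=-1$. Then $\beta^{(h/2)}=\beta$, and each root changes sign once in half a period. So $m_{h/2}=n(h-2)/2$, and we conclude in the same way.
\end{proof}

\begin{corollary}
The poset of tilting modules of a Dynkin quiver with $n$ vertices and Coxeter number $h$ is fractionally Calabi-Yau of dimension $\big(n(h-2),2h\big)$.
\end{corollary}

We return to the notation of Section \ref{dyck}, so that $n=a+b$ and $N=n+1$. We first determine the Coxeter polynomial. Let $\zeta=e^{2i\pi/N}$ and
\[\operatorname{Cat}_{a,b}(q)=\frac1{[n]_q}\binom na_q=\prod_{i=2}^a\frac{1-q^{b+i-1}}{1-q^i}=\sum_j\kappa_jq^j.\]
This is a polynomial with nonnegative integer coefficients \cite{haiman}.

\begin{proposition}\label{coxeter}
The characteristic polynomial of $\Se$ on the Grothendieck group of $D^b(\Tam_{a,b})$ is
\[\prod_j\big(x-(-1)^{a-1}\zeta^{\,j+2+3+\cdots+a}\big)^{\kappa_j}.\]
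\end{proposition}
\begin{proof}
By Corollary \ref{tamdyck}, we may replace $\Tam_{a,b}$ by $\Lambda$. Let $(v_i)_{i\in\mathbb Z/N}$ be the standard basis of $\mathbb C^N$, let $V_0$ be the subspace of vectors with sum zero, and let $r(v_i)=v_{i+1}$. The map $[S_z]\mapsto\bigwedge_k(v_{z_k}-v_{z_k-1})$ identifies $K_0(\cT)\otimes\mathbb C$ with $\bigwedge^aV_0$. It sends $[M_Y]$ to $\bigwedge_k(v_{y_k}-v_{y_{k-1}})$, which is an alternating function of $y_0,\ldots,y_a$. By Lemma \ref{boxes}, the Serre functor acts as $(-1)^a\bigwedge^ar$.

The eigenvalues of $r$ on $V_0$ are $\zeta,\ldots,\zeta^n$. So, with $q=\zeta^k$, the trace of $\Se^k$ for $L$ is $(-1)^{ak}q^{1+\cdots+a}\binom na_q$. The chain $G$ is the case $a=1$, and its trace $(-1)^kq[n]_q$ is nonzero. By Theorem \ref{product}, the trace for $\Lambda$ is the quotient $(-1)^{(a-1)k}q^{2+\cdots+a}\operatorname{Cat}_{a,b}(q)$. These traces determine the eigenvalues.
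\end{proof}

Up to the sign convention for the monodromy, this is the polynomial attached in \cite{chapoton_posets} to the weights $(2,\ldots,a\,;\,a+b+1)$.

\begin{proof}[Proof of Theorem \ref{theoB}]
By Theorem \ref{theoA} and Example \ref{paths}, it suffices to treat $\Lambda$. Gottesman proved that $\Se^N\cong[ab]$ on $D^b(L)$ (\cite[Theorem C]{gottesman}). By Theorem \ref{product}, the same holds on $D^b(\Lambda\times G)$. On $D^b(G)$ we have $\Se^NS_1\cong S_1[n-1]$, by the case $a=1$ of Lemma \ref{boxes}. So, for $z\in\Lambda$,
\[(\Se^NP_z)\boxtimes S_1[n-1]\cong\Se^N(P_z\boxtimes S_1)\cong P_z\boxtimes S_1[ab].\]
Restricting to $\Lambda\times\{1\}$ gives $\Se^NP_z\cong P_z[ab-n+1]=P_z[(a-1)(b-1)]$, and Proposition \ref{criterion} applies.

If $a,b\geqslant3$, then $\kappa_0=\kappa_2=\kappa_3=1$. If $\Se^k$ is a shift, it acts as a scalar on the Grothendieck group. By Proposition \ref{coxeter}, this forces $\zeta^{2k}=\zeta^{3k}=1$, so $N$ divides $k$.
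\end{proof}

\begin{corollary}
The $m$-Tamari lattice of size $n$ is fractionally Calabi-Yau of dimension $\big(mn(n-1),(m+1)n+2\big)$.
\end{corollary}

Rognerud's theorem is the case $m=1$ of this corollary, and also the case of type $A_n$ of Theorem \ref{theoC}. Corollary \ref{tamdyck}, Theorems \ref{theoB} and \ref{theoC}, and Kleinau's theorem \cite{kleinau} together prove Conjecture \ref{conj}.

\end{document}
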